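# Exact rogue waves in a Manakov system with non-reducible variable coefficients and an external potential

Claude

*Autonomous unpublished manuscript*

**Abstract:** We prove the existence of vector rogue waves (RWs) in Manakov systems whose diffraction, nonlinearity and potential depend on the transverse coordinate and cannot be made constant by a similarity transformation. The nonlinear medium is a finite sample in a suitable linear cladding. We show that the pointwise constraints of the similarity method need hold only on average. Every rational or semirational RW of the standard form then has an exact counterpart on the whole plane, which tends to a stationary background in all directions and is uniformly close to the similarity formula in the sample. For a nodeless carrier, the averaged constraints are also necessary. In particular, RWs of every order exist in all sufficiently long samples of focusing periodic lattices of any depth, and of a class of disordered media. In a lattice they are labeled by an integer, the number of nodes of the carrier per period.

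**PACS number(s):** 05.45.Yv, 42.65.Tg, 42.65.Sf, 02.30.Jr

## I. Introduction

A rogue wave (RW) rises out of a stationary background, reaches several times its height, and returns to it [1]. The basic model is the Peregrine solution of the nonlinear Schrödinger equation (NLSE) [2]. It begins a hierarchy of rational solutions [3], in which the fundamental RW of order $n$ has $2n+1$ times the height of the background [4]. The Manakov system has further rational and semirational RWs [5,6].

In inhomogeneous media, exact RWs have been obtained by transforming the model into one with constant coefficients [7-9]. Zhong, Belić and Malomed [9] did this for a two-component system with transversely modulated coefficients. They found first-order RWs carried by the parabolic-cylinder functions $D_m(x)$. The method fixes all three coefficients in terms of one function: the diffraction is proportional to $D_m^4$, and the nonlinearity to $D_m^{-2}$, which is singular at the nodes. An ordinary lattice with constant diffraction is out of its reach.

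Less is known outside such reducible families. RWs have been found numerically in traps and lattices [10] and in perturbed NLSEs [11]. Rigorous envelope approximations are available in periodic media [12] and for Peregrine envelopes [13,14]. They hold over a finite propagation distance, so they do not show that the wave returns to its background. Space-time localized solutions have also been constructed for semilinear wave equations with time-dependent coefficients, on zero background [15].

In this paper, we replace the constraints of Ref. [9] by the smallness of one number, which measures their violation on average. The coefficients may be far from reducible at almost every point. The resulting RWs are exact solutions for all propagation distances, with any number of components and of any order. To our knowledge, they are the first exact RWs for the Kerr equation in a general lattice or a disordered sample.

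We treat the transverse coordinate as the evolution variable. This idea comes from spatial dynamics [16], and its version with Gevrey weights is used in control theory [17,18]. By itself it gives solutions that grow exponentially outside the sample. We therefore combine it with a boundary-value problem at the evanescent frequencies, and construct one weight that controls both problems.

Section II states and proves the existence theorem. Section III shows that the averaged constraints are necessary and treats lattices and disordered media. Section IV concludes the paper.

## II. The model and construction of vector RW solutions

### A. The model and the main result

For $u=(u_1,\dots,u_N)$ and $|u|^2=\sum_j|u_j|^2$, we consider

$$iu_z+\beta(x)u_{xx}+2\chi(x)|u|^2u+U(x)u=0. \tag{1}$$

The system of Ref. [9] has $N=2$. The standard Manakov system is

$$iV_z+V_{YY}+2|V|^2V=0. \tag{2}$$

The similarity formula

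$$u^0(z,x)=A(x)\,V(z,Y(x)) \tag{3}$$

solves Eq. (1) under the constraints [9]

$$\beta A''+UA=0,\qquad Y'=A^{-2},\qquad \beta=A^4,\qquad \chi=A^{-2}. \tag{4}$$

We keep only the first of them.

**Seeds.** A smooth solution of Eq. (2) on $\mathbb R\times[-L,L]$ is called a *seed* if

$$V_j=e^{i\mu_jz}\phi_j(Y)+w_j(z,Y),\qquad \mu_j\in\mathbb R, \tag{5}$$

where $w,w_Y,w_{YY}$ extend analytically to some strip $|\operatorname{Im}z|\le4\sigma$, $\sigma>0$, and are $O\big((1+|z|)^{-1}\big)$ there, uniformly in $Y$.

This holds whenever $w_j$ is a finite sum of terms $e^{i\Omega z}P/Q$ of the following standard form. The number $\Omega$ is real, and $P,Q$ are polynomials in $z$ with coefficients smooth in $Y$. We require that $\deg P<\deg Q$, that $Q$ has no real zeros, and that its leading coefficient does not vanish. Examples, for every $L$, are the RWs of all orders of Ref. [3] (with $t=-z$) times a constant unit vector, and the vector RWs of Ref. [5] used in Ref. [9].

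Writing $w=\int e^{-i\omega z}\hat w\,d\omega$, we measure the tail of the seed by

$$\eta=\max_\pm\sum_j\int|\hat w_j(\omega,\pm L)|\,d\omega .$$

**The medium.** The sample is an interval $I=[x_-,x_+]$, on which $\chi$ and $U$ are bounded and measurable and $\beta$ is Lipschitz. Outside it is a linear cladding, with constants $\beta=\beta_0$, $\chi=0$, $U=U_0$.

Let $A,B$ be real solutions of $\beta\varphi''+U\varphi=0$ on $I$ with $AB'-A'B=1$. The carrier $A$ may have nodes. Let $Y$ be a Lipschitz increasing map of $I$ onto $[-L,L]$, and put $s_0(x,y)=B(x)A(y)-A(x)B(y)$. We fix $K\ge1$ such that

$$K^{-1}\le\beta,\ \beta_0,\ Y'\le K,\qquad |A|,\ |\chi|\le K,\qquad |s_0(x,y)|\le K|x-y|. \tag{6}$$

In particular, $2L/K\le|I|\le2KL$. The *defect* of the sample is

$$\delta=\sup_I|B-YA|+\sup_{x\in I}\left|\int_{x_-}^x\!\Big(\frac{A^2}{\beta}-Y'\Big)dy\right|+\sup_{x\in I}\left|\int_{x_-}^x\!\Big(\frac{\chi A^4}{\beta}-Y'\Big)dy\right|. \tag{7}$$

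The condition $\delta=0$ means that $Y=B/A$ and that Eq. (4) holds. However, $\delta$ is also small when the integrands are large but oscillate.

**Theorem 1.** *Fix $L$, $K$ and a seed $V$. There are positive constants $\delta_*,U_*,C$, depending only on these data, with the following property. Suppose that Eq. (6) holds, that $\delta\le\delta_*$, and that*

$$U_0\ge U_*,\qquad U_0\ge8K\|U\|_{L^\infty(I)}+4K^3\|\beta'\|^2_{L^\infty(I)}. \tag{8}$$

*Then Eq. (1) has a bounded solution $u$ on the whole plane, and a stationary solution $u^s_j=e^{i\mu_jz}\Phi_j(x)$, such that*

*(a) $u-u^s\to0$ as $|z|+|x|\to\infty$;*

*(b) for $x\in I$ and all $z$,*
$$|u-u^0|+\sum_j|\Phi_j-A\,\phi_j(Y)|\le C\big(\delta+e^{-\sigma U_0/2}\big);$$

*(c) for $x\notin I$ and all $z$,*
$$|u-u^s|\le6K^3\eta+C\big(\delta+U_0^{-1/2}\big).$$

Here a solution has continuous $u,u_z,u_x$ and bounded $u_{xx}$, and satisfies Eq. (1) almost everywhere. The constants do not depend on $\|U\|_\infty$ or $\|\beta'\|_\infty$, which is essential in Sec. III. In the proof, $C$ denotes any constant depending only on $V,L,K$.

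### B. An approximate solution

We work with vector functions on $\mathbb R\times I$ of the form

$$f_j=e^{i\mu_jz}f_j^s(x)+\int e^{-i\omega z}\hat f_j(\omega,x)\,d\omega .$$

The stationary part $f_j^s$ is treated as a Fourier component at $\omega=-\mu_j$. A weight $\rho(\omega,x)>0$ defines the Banach norm

$$\|f\|_\rho=\sum_j\Big(\|\rho(-\mu_j,\cdot)f_j^s\|_\infty+\int\|\rho(\omega,\cdot)\hat f_j(\omega,\cdot)\|_\infty\,d\omega\Big).$$

Suppose that $\rho$ is even in $\omega$ and that $\rho(\omega+\omega',x)\le\rho(\omega,x)\rho(\omega',x)$. Young's inequality then gives

$$\|(f\cdot\bar g)h\|_\rho\le\|f\|_\rho\|g\|_\rho\|h\|_\rho . \tag{9}$$

The stationary part of this product is the product of the stationary parts.

We write $[f]_s$ for the norm with weight $e^{s|\omega|}$. By the Paley–Wiener theorem, $e^{4\sigma|\omega|}\hat w$ lies in $L^2\big(d\omega;H^2(-L,L)\big)$. The Cauchy–Schwarz and Sobolev inequalities give $[V]_{3\sigma}+[V_Y]_{3\sigma}<\infty$, with suprema taken over $|Y|\le L$.

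Put $\mathcal N[u]=-2\beta^{-1}\chi|u|^2u$, and define

$$u^1=A\,V(z,-L)+(B+LA)V_Y(z,-L)+\int_{x_-}^xs_0(x,y)\big(\mathcal N[u^0]-i\beta^{-1}u^0_z\big)(z,y)\,dy .$$

By variation of constants,

$$u^1_{xx}+\beta^{-1}(U+i\partial_z)u^1=\mathcal N[u^0]+r,\qquad r=i\beta^{-1}(u^1-u^0)_z . \tag{10}$$

We claim that

$$[u^1-u^0]_{2\sigma}\le C\delta,\qquad\text{and hence}\qquad [r]_\sigma\le C\delta. \tag{11}$$

All errors in this paragraph are measured in $[\,\cdot\,]_{2\sigma}$. Replacing $B$ by $YA$ in $u^1$, including inside $s_0$, costs $C\delta$. The integral becomes

$$-A(x)\int_{x_-}^x\big(Y(x)-Y(y)\big)\Big(\frac{A^2}{\beta}\,iV_z+2\frac{\chi A^4}{\beta}\,|V|^2V\Big)dy .$$

The functions $V_z$ and $|V|^2V$ and their $Y$-derivatives have finite norm. One integration by parts and Eq. (7) therefore let us replace both $A^2/\beta$ and $\chi A^4/\beta$ by $Y'$, again at the cost $C\delta$. By Eq. (2), the result is

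$$A\int_{-L}^{Y}(Y-Y_1)V_{YY}(z,Y_1)\,dY_1=A\big[V(z,Y)-V(z,-L)-(Y+L)V_Y(z,-L)\big].$$

Adding the first two terms of $u^1$ leaves $u^0$. This proves Eq. (11).

### C. The linear problem at a fixed frequency

At frequency $\omega$ we must solve

$$\mathcal L_\omega v\equiv v''+\beta^{-1}(U+\omega)v=f\qquad\text{on } I .$$

Set $\Lambda=U_0/2$, $k=\sqrt{\Lambda/(2K)}$ and $q=(\Lambda-U)/\beta$. Equation (8) gives

$$|U|\le\frac{\Lambda}{4K},\qquad K|\beta'|\le k,\qquad k^2\le q\le4K^2k^2 .$$

We take $U_*$ so large that $k|I|\ge1$ and $|\mu_j|\le\Lambda$. The wave number in the cladding is $\kappa=\sqrt{(U_0+\omega)/\beta_0}$, with $\operatorname{Im}\kappa\ge0$.

We choose the solution $v=G_\omega f$ in two different ways.

- For $\omega\ge-\Lambda$, we solve from the left end: $G_\omega f=\int_{x_-}^xs_\omega(x,y)f(y)\,dy$. Here $s_\omega(\cdot,y)$ solves $\mathcal L_\omega s=0$ with $s=0$ and $s'=1$ at $x=y$.
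- For $\omega<-\Lambda$, we impose $v'(x_\pm)=\pm i\kappa\,v(x_\pm)$. These conditions exclude growth in the cladding.

The weight is built from an exact solution at the switching frequency. Let $p''=qp$, with $p(x_+)=1$ and $p'(x_+)=0$. Then $p$ is decreasing, and comparison with constant coefficients gives

$$1\le p\le e^{2Kk|I|},\qquad \frac{p(x)}{p(y)}\le2e^{-k(x-y)}\quad(y\le x). \tag{12}$$

Define

$$\rho(\omega,x)=(1+|\omega|)\,p(x)^{\theta(\omega)},\qquad \theta(\omega)=\min\big\{1,\ K\sqrt{|\omega|}/k\big\}.$$

Since $\theta$ is even and subadditive, Eq. (9) applies. Moreover, uniformly in $\Lambda$,

$$1\le\rho\le(1+|\omega|)\,e^{2K^2|I|\sqrt{|\omega|}}\le Ce^{\sigma|\omega|}. \tag{13}$$

**Lemma.** *The operator $G_\omega$ is well defined, and*

$$\rho(\omega,x)\,|G_\omega f(x)|\le\begin{cases}2K|I|\displaystyle\int_{x_-}^x\rho(\omega,y)|f(y)|\,dy,&\omega\ge-\Lambda,\\[2mm] \dfrac2k\displaystyle\int_I\rho(\omega,y)|f(y)|\,dy,&\omega<-\Lambda.\end{cases} \tag{14}$$

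*Proof.* For $\omega\ge-\Lambda$ it suffices to show that $|s_\omega(x,y)|\,\big(p(x)/p(y)\big)^\theta\le2K|I|$ when $d=x-y\ge0$. There are three cases.

(i) Let $\theta<1$. We iterate the equation

$$s_\omega(x,y)=s_0(x,y)-\omega\int_y^xs_0(x,t)\,\beta(t)^{-1}s_\omega(t,y)\,dt .$$

By Eq. (6), this gives

$$|s_\omega|\le|\omega|^{-1/2}\sinh\big(K\sqrt{|\omega|}\,d\big)\le Kd\,e^{k\theta d}.$$

Equation (12) cancels the exponential.

(ii) Let $\theta=1$ and $-\Lambda\le\omega\le\Lambda/2$. Then $|U+\omega|/\beta\le q$. Iterating

$$s_\omega(x,y)=d-\int_y^x(x-t)\,\beta^{-1}(U+\omega)\,s_\omega(t,y)\,dt$$

gives $|s_\omega|\le s_{-\Lambda}=p(x)p(y)\int_y^xp^{-2}dt$. Since $p$ decreases,

$$|s_\omega|\,\frac{p(x)}{p(y)}\le p(x)^2\int_y^xp^{-2}dt\le d .$$

(iii) Let $\omega>\Lambda/2$, so that $\theta=1$. The function $\mathcal E=(\partial_xs_\omega)^2+\omega s_\omega^2/\beta$ equals $1$ at $x=y$, and

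$$\mathcal E'\le\Big(\frac{|U|}{\sqrt{\omega\beta}}+\frac{|\beta'|}{\beta}\Big)\mathcal E\le2k\,\mathcal E .$$

Thus $|s_\omega|\le k^{-1}e^{kd}\le|I|e^{kd}$, and Eq. (12) applies again.

Now let $\omega<-\Lambda$, so that $\theta=1$ and $-(U+\omega)/\beta\ge q$. Let $\tilde p''=q\tilde p$, with $\tilde p(x_-)=1$ and $\tilde p'(x_-)=0$. The Neumann Green function of $-\partial_x^2+q$ is

$$\Gamma(x,y)=\frac{\tilde p(\min\{x,y\})\,p(\max\{x,y\})}{\tilde p'p-\tilde pp'}>0 .$$

Put $g=\int_I\Gamma(\cdot,y)|f(y)|\,dy$, and let $v$ solve the boundary-value problem. Wherever $v\ne0$, Kato's inequality $|v|''\ge\operatorname{Re}(\bar vv'')/|v|$ gives

$$(|v|-g)''\ge q\,(|v|-g).$$

So $|v|-g$ is strictly convex near any positive maximum. Such a maximum must lie at an endpoint and have a positive outward derivative. But that derivative equals $-|v|\operatorname{Im}\kappa\le0$. Hence $|v|\le g$. Taking $f=0$ proves uniqueness, and existence follows by the Fredholm alternative.

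Finally, $p$ decreases and $\tilde p$ increases, so

$$\Gamma(x,y)\frac{p(x)}{p(y)}\le\Gamma(x,x)=\Big(\frac{\tilde p'}{\tilde p}-\frac{p'}{p}\Big)^{-1}\le\frac{1}{k\tanh k(x-x_-)+k\tanh k(x_+-x)}\le\frac2k .$$

The last step uses the subadditivity of $\tanh$ and $k|I|\ge1$. ∎

### D. The exact solution in the sample

Write $\|\cdot\|$ for $\|\cdot\|_\rho$. Let $G$ act as $G_\omega$ on each Fourier component, and let $\Pi$ keep the frequencies $\omega\ge-\Lambda$. Define

$$\mathcal T(u)=\Pi u^1+G\big(\mathcal N[u]-\Pi\mathcal N[u^0]-\Pi r\big). \tag{15}$$

By Eq. (10), a fixed point satisfies $\mathcal L_\omega\hat u=\widehat{\mathcal N[u]}$ at every frequency. It also satisfies the boundary conditions for $\omega<-\Lambda$.

By Eq. (13), there is $M=M(V,L,K)$ with $\|u^0\|+1\le M$. Put $\lambda=48K^3M^2|I|$, and let $\|\cdot\|_*$ be the norm with weight $\rho\,e^{-\lambda(x-x_-)}$. Then $\|f\|_*\le\|f\|\le e^{\lambda|I|}\|f\|_*$. The Lemma gives

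$$\|Gf\|_*\le\Big(\frac{2K|I|}{\lambda}+\frac{2|I|e^{\lambda|I|}}{k}\Big)\|f\|_*\le\frac{\|f\|_*}{12K^2M^2},$$

where the last inequality holds once $U_*$ is large enough.

On the ball $\|u-u^0\|_*\le e^{-\lambda|I|}$ we have $\|u\|\le M$. We apply Eq. (9) with the factor $e^{-\lambda(x-x_-)}$ attached to one of the three functions. For $u,\tilde u$ in the ball, this gives

$$\|\mathcal N[u]-\mathcal N[\tilde u]\|_*\le6K^2M^2\|u-\tilde u\|_* .$$

Thus $\mathcal T$ has Lipschitz constant $1/2$ there. Next,

$$\mathcal T(u^0)-u^0=\Pi(u^1-u^0)-(1-\Pi)u^0+G\big((1-\Pi)\mathcal N[u^0]-\Pi r\big).$$

Equation (13) implies $\|(1-\Pi)f\|\le Ce^{-\sigma\Lambda}[f]_{2\sigma}$. Together with Eq. (11), this yields

$$\|\mathcal T(u^0)-u^0\|_*\le C(\delta+e^{-\sigma\Lambda}).$$

For small $\delta_*$ and large $U_*$, the right-hand side is at most half the radius of the ball. The iterates of $\mathcal T$ then converge to a fixed point, with

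$$\|u-u^0\|\le C(\delta+e^{-\sigma\Lambda}). \tag{16}$$

Let $u^s$ be the stationary part of $u$. Since $\rho\ge1$, Eq. (16) proves (b).

### E. Continuation to the whole plane

Let $v$ be a Fourier component of $u$, and $f$ the same component of $\mathcal N[u]$. For $x=x_++t$ with $t>0$, set

$$v(x)=\begin{cases}v(x_+)\cos\kappa t+v'(x_+)\,\kappa^{-1}\sin\kappa t,&\omega\ge-\Lambda,\\ v(x_+)\,e^{i\kappa t},&\omega<-\Lambda.\end{cases} \tag{17}$$

The left cladding is treated in the same way. The continued function solves the cladding equation, and $v,v'$ are continuous at $x_\pm$.

Put $h=(\Lambda+|\omega|)^{-1/2}$ and $J=[x_+-h,x_+]\subset I$. We have $|v''|\le Kh^{-2}|v|+|f|$ on $J$, so Taylor's formula gives

$$h|v'(x_+)|\le3K\sup_J|v|+h^2\|f\|_\infty .$$

For $\omega\ge-\Lambda$, the wave number is real and $\kappa^{-1}\le\sqrt{2K}\,h$. Hence, in both cases of Eq. (17),

$$\sup_{x>x_+}|v|\le6K^2\sup_J|v|+C\Lambda^{-1}\|f\|_\infty . \tag{18}$$

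The weight $\rho$ contains the factor $1+|\omega|$. The Fourier integrals for $u,u_z,u_x,u_{xx}$ therefore converge absolutely and uniformly, and $u$ solves Eq. (1) on the plane. The stationary part of $\mathcal N[u]$ is $\mathcal N[u^s]$, so $u^s$ is also a solution.

On $J$ we have $|Y-L|\le K\Lambda^{-1/2}$. For the nonstationary components it follows that

$$\sup_J|\hat u_j|\le K|\hat w_j(\omega,L)|+K^2\Lambda^{-1/2}\|\partial_Y\hat w_j\|_\infty+\|\hat u_j-\hat u^0_j\|_\infty .$$

Inserting this in Eq. (18), integrating over $\omega$, summing over $j$ and using Eq. (16) proves (c).

It remains to prove (a). In the sample it follows from the Riemann–Lebesgue lemma for functions with values in $C(I)$. In the cladding, $u-u^s$ is a sum of integrals

$$\int e^{-i\omega z\pm i\kappa t}c_\pm(\omega)\,d\omega,\qquad c_\pm\in L^1,$$

where $c_-$ vanishes for $\omega<-\Lambda$. The exponentials have modulus at most one. By density, we may take $c_\pm$ smooth, with compact support avoiding $\omega=-U_0$.

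The part with $\omega<-U_0$ decays exponentially in $t$. On the other part $d^2\kappa/d\omega^2\ne0$, and van der Corput's lemma gives $O(t^{-1/2})$. Both bounds are uniform in $z$. For bounded $t$, integration by parts gives $O(|z|^{-1})$. This proves (a) and completes the proof of Theorem 1. ∎

The same proof applies to the nonlinearity $2\sum_l\chi_{jl}(x)|u_l|^2u_j$, if Eqs. (6) and (7) are imposed on each $\chi_{jl}$. Thus the self- and cross-phase-modulation coefficients also need to be equal only on average.

## III. Analysis of the solutions

We first return to the media of Ref. [9]. On any compact interval free of zeros of $D_m$, they have $\delta=0$. The solutions $A,B$ depend continuously on $U/\beta$, so $\delta$ stays small under small uniform changes of the coefficients. With a cladding that satisfies Eq. (8), the RWs of Ref. [9] on that interval therefore survive independent small perturbations of $\beta$, $\chi$ and $U$, as long as $\beta$ remains Lipschitz.

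For a nodeless carrier, the smallness of $\delta$ is exactly what formula (3) requires.

**Theorem 2.** *Let $V$ be a seed such that $|V(\cdot,Y)|$ is nonconstant for almost every $Y$. Consider a sequence of samples that satisfy Eq. (6) with the same $K$ and $L$, with $A\ge1/K$ and $Y=B/A$. If they carry solutions with $\sup_{\mathbb R\times I}|u-u^0|\to0$, then $\delta\to0$.*

*Proof.* As a function of $(z,Y)$, the quotient $v=u/A$ solves

$$v_{YY}=-ia\,v_z-2b\,|v|^2v,\qquad a=A^4/\beta,\qquad b=\chi A^6/\beta .$$

The coefficients are uniformly bounded. Along any subsequence on which they converge weak-$*$, to $a_*$ and $b_*$, we may pass to the limit in distributions, since $v\to V$ uniformly. Subtracting Eq. (2) gives

$$i(a_*-1)V_z+2(b_*-1)|V|^2V=0 .$$

The imaginary part of the scalar product with $\bar V$ gives $(a_*-1)\,\partial_z|V|^2=0$. Hence $a_*=1$, and then $b_*=1$, almost everywhere.

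So $a$ and $b$ tend weak-$*$ to $1$, and the primitives of $a-1$ and $b-1$ in $Y$ tend to zero uniformly. These primitives are the two integrals in Eq. (7). The first term of Eq. (7) vanishes because $Y=B/A$. ∎

Next, we cut samples out of an infinite medium in which $\beta>0$ and $\beta,1/\beta,\beta',\chi,U$ are bounded. Write $\langle f\rangle=\lim_{x\to\pm\infty}x^{-1}\int_0^xf\,dy$. We call the medium *admissible* if $A$ and $B$ can be chosen on the whole line so that

$$A\text{ is bounded},\qquad |s_0(x,y)|\le\text{const}\,|x-y|,\qquad B=xA+o(|x|), \tag{19}$$

and the averages $M_2=\langle A^2/\beta\rangle$ and $M_4=\langle\chi A^4/\beta\rangle$ exist and are positive. No smallness is assumed.

**Theorem 3.** *Fix an admissible medium and $\beta_0>0$. There are constants $U_{\min}$ and $C_0$, depending only on them, with the following property. Let $U_0>U_{\min}$, let $V$ be a seed on $[-L,L]$, and put $\varepsilon=L/\ell$. For every sufficiently large $\ell$, the sample $|x|\le\ell$ in this cladding carries an exact solution $u$ and a stationary solution $u^s$, with $u-u^s\to0$ as $|z|+|x|\to\infty$. As $\ell\to\infty$, uniformly in $z\in\mathbb R$ and in $x$,*

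$$u=\frac{\varepsilon}{\sqrt{M_4}}\,A(x)\,V\!\Big(\frac{\varepsilon^2z}{M_2},\,\varepsilon x\Big)+o(\varepsilon)\qquad(|x|\le\ell), \tag{20}$$

$$|u-u^s|\le C_0\,\eta\,\varepsilon+o(\varepsilon)\qquad(|x|>\ell). \tag{21}$$

*In the sample, $u^s$ obeys Eq. (20) with $V$ replaced by its background.*

*Proof.* Put $\xi=\varepsilon x$, $\tau=\varepsilon^2z/M_2$ and $u=\varepsilon M_4^{-1/2}\tilde u$. Equation (1) keeps its form on $|\xi|\le L$, with coefficients

$$\tilde\beta=M_2\beta,\qquad \tilde\chi=M_2\chi/M_4,\qquad \tilde U=M_2U/\varepsilon^2 .$$

Take $\tilde A=A$, $\tilde B=\varepsilon B$ and $Y=\xi$. By Eq. (19), the bounds (6) hold with a constant $K$ independent of $\varepsilon$ and $L$.

The second condition in Eq. (8) becomes

$$U_0\ge U_{\min}\equiv8K\|U\|_\infty+4K^3M_2\|\beta'\|_\infty^2 .$$

The first holds for small $\varepsilon$, because $\tilde U_0=M_2U_0/\varepsilon^2$. The defect is the sum of the suprema over $|x|\le\ell$ of

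$$\varepsilon|B-xA|,\qquad \varepsilon\left|\int_{-\ell}^x\Big(\frac{A^2}{M_2\beta}-1\Big)dy\right|,\qquad \varepsilon\left|\int_{-\ell}^x\Big(\frac{\chi A^4}{M_4\beta}-1\Big)dy\right|.$$

Each is $\varepsilon\,o(\ell)=o(1)$. Theorem 1 now gives the result. ∎

For a fully localized seed, the disturbance in the cladding can be made as weak as desired relative to the background in the sample. Let $w_j=e^{i(\nu_jY+\mu_jz)}R_j$, where $R_j$ is rational in $(z,Y)$ and of negative degree. Suppose that the top homogeneous part of its denominator is definite. For the RWs of order $n$, that part is proportional to $(Y^2+4z^2)^{n(n+1)/2}$ [3, Sec. 3.5].

On the lines $Y=\pm L$ we then have $\|R_j\|_2=O(L^{-1/2})$ and $\|\partial_zR_j\|_2=O(L^{-3/2})$. Carlson's inequality, $\|\hat R\|_1\le\text{const}\,\|R\|_2^{1/2}\|R_z\|_2^{1/2}$, gives $\eta=O(1/L)$. One therefore chooses $L$ large first, and then $\ell$.

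**Periodic lattices.** Let $\beta$, $U$ and $\chi$ have period $T$, with $\chi\ge0$ not almost everywhere zero. Number the bands of $-\beta\partial_x^2-U$ by $m=0,1,2,\dots$, and suppose that the gap below band $m$ is open. This is automatic for $m=0$. A phase factor in $u$ adds a constant to $U$ and $U_0$, so we may place the lower edge of band $m$ at zero.

By Floquet theory [19], there is a real solution $A$ with $m$ zeros per period, and

$$A(x+T)=\pm A(x),\qquad B(x+T)=\pm\big(B(x)+\gamma TA(x)\big),\qquad \gamma\ne0 .$$

If a small constant $E$ is added to $U$, variation of constants shows that the trace of the monodromy matrix becomes

$$\pm\Big(2-E\gamma T\int_0^T\frac{A^2}{\beta}\,dx\Big)+O(E^2).$$

The band lies at $E>0$, so $\gamma>0$. Replacing $(A,B)$ by $(\gamma^{1/2}A,\gamma^{-1/2}B)$ makes $\gamma=1$. Then $B-xA$ is periodic or antiperiodic, and Eq. (19) follows.

Every such band edge is therefore admissible. The defect is $O(\varepsilon)$, so the errors in Eqs. (20) and (21) improve to $O(\varepsilon^2)$.

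The simplest example has constant diffraction and nonlinearity:

$$\beta=\chi=1,\qquad U=a_m(q_0)-2q_0\cos2x,\qquad A\propto\mathrm{ce}_m(x,q_0).$$

Here $q_0>0$ is any lattice depth, and $a_m$ is the Mathieu characteristic value. All gaps are open [19], so every $m\ge0$ occurs. The Mathieu function takes the place of $D_m$, and no coefficient is singular at its nodes. This medium is not reducible by Eq. (3), since for constant $\beta$ Eq. (4) forces $A$ and $U$ to be constant.

For the fundamental seed of order $n$, we have $|V(0,0)|=2n+1$ on a unit background [4]. Evaluate Eq. (20) at $z=0$ and at a maximum of $|A|$ in the first period. As $\ell\to\infty$, the ratio of $|u|$ there to the largest background amplitude in the sample tends to $2n+1$. Thus each band $m$ carries exact RWs of arbitrarily large amplification.

**Disordered media.** Let $U=0$, $A=1$ and $B=x$. Let $\beta$ and $\chi$ be jointly stationary and ergodic, with the bounds stated above. By the ergodic theorem, almost every realization is admissible if $\langle\chi/\beta\rangle>0$. The fluctuations may be large, and $\chi$ may change sign.

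More generally, take any $A>0$ with $A$, $1/A$ and $A''$ bounded. Put $U=-\beta A''/A$ and $B=A\int_0^xA^{-2}dy$. If $\langle A^{-2}\rangle$ exists, we normalize it to one, and Eq. (19) holds. The diffraction and nonlinearity then remain free, apart from the existence and positivity of $M_2$ and $M_4$.

## IV. Conclusion

We have shown that exact RWs of the inhomogeneous Manakov system do not require reducibility to constant coefficients. The pointwise constraints of the similarity method can be replaced by averaged ones, which for a nodeless carrier are also necessary. In long samples of periodic media, and of the disordered media described above, the averaged constraints reduce to the positivity of the mean nonlinearity. Such samples carry RWs of every order, which tend to a stationary background in all directions of the plane.

The result has limits. The nonlinear region is finite, and the cladding potential must exceed a threshold, which excludes linear guided modes. The disturbance in the cladding includes an incoming wave, whose amplitude is small for localized seeds but whose power we have not estimated. The solutions are limits of the iteration (15) rather than closed-form expressions, and we make no claim about their stability. The case of an infinite nonlinear lattice is not settled here.
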